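\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Oo}{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\age}{age}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Birational Rigidity of the Ordered Strata of $\Omega\M_g$\\ with Many Simple Zeros.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the strata of Abelian differentials with ordered zeros, where the multiple zeros have fixed orders and the genus is large. We prove that the forgetful map is the only dominant rational map from such a stratum to a moduli space of curves of large genus. As a consequence, these strata are pairwise non birational, and their birational automorphisms are the permutations of the zeros. We also classify up to birational equivalence the unordered strata of large genus $g$ with at least $g-1$ simple zeros. The main step shows that a divisor which is small compared with the canonical class is a locus of colliding zeros.
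\end{abstract}

\tableofcontents

\section{Introduction.}

Let $\mu=(k_1,\dots,k_n)$ be a partition of $2g-2$. The stratum $\PP\Omega\M_g(\mu)$ parametrises smooth complex curves of genus $g$ with a canonical divisor of type $\mu$. Ordering the zeros gives a finite cover, the {\em ordered stratum}
$$\U(\mu):=\Big\{(C,x_1,\dots,x_n)\in\M_{g,n}:\ \sum k_ix_i\sim K_C\Big\}.$$

The birational study of these spaces was started by Gendron \cite{Ge}. He determined which strata dominate $\M_g$, showed that the unordered strata with at least $g$ simple zeros are uniruled, and found the first series of strata of general type. His incidence variety compactification was described in \cite{BCGGM}. Barros \cite{Ba} proved that many strata of small genus are uniruled. Chen, Costantini and M\"oller \cite{CCM} proved that many strata of large genus are of general type.

These results concern the Kodaira dimension, which is the first step of a birational classification. Here we take the next step and determine the birational maps themselves. For the universal Picard varieties a question of this kind was treated in \cite{BFV}, where the map to $\M_g$ is recovered as the Iitaka fibration. For a variety of general type there is no such fibration to start from.

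\subsection{Recovering the curve from the function field.}

We fix a tuple $\nu=(k_1,\dots,k_l)$ of integers $\geq2$ and complete it by simple zeros to a partition $\mu=(\nu,1,\dots,1)$ of $2g-2$. The case $l=0$ is the principal stratum.

\begin{theorem}\label{thm:main}
There is a number $g_0=g_0(\nu)$ with the following property. If $g,g'\geq g_0$ and $\varphi:\U(\mu)\dashrightarrow\M_{g'}$ is a dominant rational map, then $g'=g$ and $\varphi$ is the forgetful map.
\end{theorem}

\subsection{The birational classification.}

Theorem~\ref{thm:main} reduces the study of rational maps between strata to that of their fibres over $\M_g$.

\begin{theorem}\label{thm:ordered}
Let $g,g'\geq g_0(\nu)$, and let $\U'$ be any component of an ordered stratum of genus $g'$ which dominates $\M_{g'}$. Every dominant rational map $\U(\mu)\dashrightarrow\U'$ is an isomorphism given by a renumbering of the zeros. In particular, the birational automorphisms of $\U(\mu)$ are the permutations of zeros of equal order. For the principal stratum they form the group $\mathfrak S_{2g-2}$.
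\end{theorem}

The unordered strata behave differently. For a partition $\mu$, let $l_j$ be the number of its parts equal to $j$. The {\em pattern} of $\mu$ is the multiset of the nonzero numbers among $l_2,l_3,\dots$. The next theorem has no restriction on the orders of the zeros, and it covers the uniruled series of \cite{Ge} mentioned above.

\begin{theorem}\label{thm:unordered}
Let $g,g'\geq g_0(\emptyset)$. Suppose that $\mu$ and $\mu'$ have at least $g-1$ and $g'-1$ simple zeros respectively. Then $\PP\Omega\M_g(\mu)$ and $\PP\Omega\M_{g'}(\mu')$ are birational if and only if they have the same genus, the same number of simple zeros and the same pattern.
\end{theorem}

For example, in large genus the strata of types $(6,2,1,\dots,1)$ and $(5,3,1,\dots,1)$ are birational, but their ordered covers are not.

These results fall short of a classification of all strata. We do not treat strata which do not dominate $\M_g$, such as the minimal ones, and we do not compute $g_0$.

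\subsection{The method.}

A dominant map $\varphi$ defines a curve of genus $g'$ over the function field of the stratum. Bakker and Grushevsky \cite{BG} recently proved that the slope of $\overline\M_{g'}$ tends to zero. We deduce in Section~\ref{sec:maps} that the divisor of bad reduction of this curve is a tiny fraction of the canonical class. A related use of \cite{BG}, also combined with estimates of ages, is made by Farkas \cite{Fa}.

The central result is Proposition~\ref{prop:small}: such a small divisor can only be a locus where two zeros collide. Its proof compares an integrality statement for the Picard group (Section~\ref{sec:top}) with the degrees on curves along which one zero moves much faster than the others (Section~\ref{sec:bundles}). The map $\varphi$ then has a monodromy representation defined on the whole stratum, and we conclude with a theorem of Aramayona and Souto \cite{AS}.

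\section{The Incidence Variety over the Smooth Curves.}\label{sec:V}

In this section we fix the notation and describe the closure of $\U(\mu)$ obtained by letting the zeros collide.

\paragraph{Conventions.}
We put $k:=k_1+\dots+k_l$, so that $n=2g-2-k+l$. The indices in $Q:=\{1,\dots,l\}$ are called {\em multiple} and the others {\em simple}. The genus $g$ is large with respect to $\nu$. The constants implied in $O(\cdot)$ depend only on $\nu$.

Let $\M\subset\M_g$ be the set of curves without automorphisms and of gonality greater than $k+2$. Its complement has codimension at least two, also in the Satake compactification. Hence $\pi_1(\M)$ is the mapping class group $\Mod_g$, complete curves cover a dense subset of $\M$, and regular functions on $\M$ are constant.

Let $\C\to\M$ be the universal curve, $E$ the Hodge bundle and $\lambda:=c_1(E)$. We have $\Pic(\M)=\ZZ\lambda$ by \cite{AC}. The {\em Franchetta theorem} \cite{Me} says that the rational points of the Picard scheme of the generic curve are the powers of the canonical bundle. Projective bundles parametrise lines, and $\xi:=c_1(\Oo_{\PP(E)}(1))$.

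\paragraph{The variety $\V$.}
Let $\V\subset\C^n$ be the subscheme defined by $\sum k_ix_i\sim K_C$. We denote by $\Delta_{ij}$ the divisor $x_i=x_j$ and call it a {\em diagonal}. The complement $\U$ of the diagonals is the part of $\U(\mu)$ lying over $\M$. We denote by $K_i$ the pull back of the relative canonical class by $x_i$.

Let $J\supset Q$ be a set of indices containing at most two simple ones. Over $\C^J$, the differentials vanishing on $\sum_{j\in J}k_jx_j$ form a subbundle $E_J\subset E$ of corank $\sum_{j\in J}k_j$, by the assumption on the gonality. The map
$$\V\longrightarrow\PP(E_J)$$
is a base change of the map from a power of $\C$ to the symmetric power. So it is finite and flat, and $\V$ is flat over $\C^J$ and over $\M$, of pure dimension $2g-2+n$.

\begin{lemma}\label{lem:smooth}
The scheme $\V$ is smooth and transverse to all intersections of diagonals of $\C^n$. The map $\V\to\M$ is smooth outside a subset of codimension at least three.
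\end{lemma}

\begin{proof}
The intersection of $\V$ with an open diagonal stratum of $\C^n$ is an ordered stratum with its natural scheme structure. It is smooth of codimension $g-1$ by \cite{Po}. Since $\V$ has pure codimension $g-1$, the first assertion follows.

Let $S$ be the support of $D=\sum k_ix_i$. The tangent space to the fibre at this point has dimension $n-g+h^0(D-S)$. So the map is smooth unless $D-S$ moves. In that case $\deg(D-S)>k+2$, hence $\#S\leq n-3$.
\end{proof}

\begin{lemma}\label{lem:rel}
Put $\rho_{ij}:=k_ik_j\big(\frac1{k_i+1}+\frac1{k_j+1}\big)$ and $\kappa:=2g-2+\sum\frac{k_i}{k_i+1}$. In $\Pic(\V)_\QQ$ we have
\begin{gather}
(k_i+1)K_i+\xi=\sum_{j\neq i}k_j\Delta_{ij},\label{eq:K}\\
12\lambda+(2g-2)\xi=\sum_i k_iK_i,\qquad 12\lambda+\kappa\xi=\sum_{i<j}\rho_{ij}\Delta_{ij},\label{eq:lambda}\\
K_\V=12\lambda+\sum_iK_i-\xi.\label{eq:can}
\end{gather}
\end{lemma}

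\begin{proof}
On the universal curve over $\V$, the relative canonical class is $\sum k_jx_j-\xi$. Its restriction to $x_i$ gives \eqref{eq:K}. Intersecting it with the relative canonical class and using Mumford's relation $\kappa_1=12\lambda$ gives the first equation of \eqref{eq:lambda}. The second follows by substitution.

The derivative of the Abel--Jacobi map embeds the normal bundle of $\V$ in $E^\vee$ as a subbundle of corank one. This subbundle is the annihilator of the tautological line, as one sees on $\U$ from the directions tangent to the fibres. So its determinant is $-\lambda-\xi$. Now \eqref{eq:can} follows from $K_{\C^n}=13\lambda+\sum K_i$.
\end{proof}

\section{The Picard Group and the Fundamental Group.}\label{sec:top}

We prove a Lefschetz theorem for the fibres of $\V\to\M$. From it we deduce generators of $\Pic(\V)$ and a description of $\pi_1(\U)$. For unordered simple zeros, the stable homology has been computed by Tosteson \cite{To}. For the monodromy of strata see \cite{CS}, and for the fundamental groups of discriminant complements in linear systems on curves see \cite{Sh}.

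\paragraph{A Lefschetz theorem.}
Fix $C\in\M$ and write its Jacobian as $\mathcal J=\CC^g/\Lambda$, where $\CC^g=H^0(K_C)^\vee$. Let $a:C^n\to\mathcal J$ be the map $x\mapsto\sum k_ix_i-K_C$. Its base change to $\CC^g$ is a proper surjective map $\Sigma:X\to\CC^g$. The space $X$ is a $\Lambda$-cover of $C^n$, connected because there is a simple index. The fibre $F$ of $\V$ over $C$ is $\Sigma^{-1}(0)$. We write $X^\circ$ and $F^\circ$ for the complements of the diagonals.

\begin{prop}\label{prop:lef}
For every $y\in\CC^g$ the pair $(X,\Sigma^{-1}(y))$ is $3$-connected. If $C$ is general, then $(X^\circ,F^\circ)$ is $3$-connected.
\end{prop}

\begin{proof}
Consider the proper function $f:=\|\Sigma-p\|^2$, where $p$ is a general point very close to $y$. For small $r$, the set $\|\Sigma-y\|^2\leq r$ retracts onto $\Sigma^{-1}(y)$ and is isotopic to $\{f\leq r\}$. If $y=0$ and $C$ is general, then $F$ is smooth and transverse to all intersections of diagonals, by Lemma~\ref{lem:smooth} and generic smoothness. In this case the retraction and the isotopy can be chosen to preserve the diagonals. It remains to study the critical points with $f>r$.

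Let $\alpha_x\in H^0(K_C)$ be the Hermitian dual of $\Sigma(x)-p$. Then $df=2\operatorname{Re}\sum k_i\alpha_x(x_i)$. So $x$ is critical exactly when $\alpha_x$ vanishes at all the $x_i$. As the $k_i$ are positive, the same condition describes the critical points on every intersection of diagonals.

Consider the set of pairs $(x,\alpha)$ with $\alpha\neq0$ vanishing at all the $x_i$. The critical points form the fibre over $p$ of the map $(x,\alpha)\mapsto\Sigma(x)-\alpha^\sharp$, where $\alpha^\sharp$ is the Hermitian dual. The pairs for which $\alpha$ has a multiple zero form a set of real dimension less than $2g$. The other pairs form a transversally cut manifold of real dimension $2g$. By Sard's theorem, all the critical points are therefore nondegenerate, and the corresponding $\alpha_x$ have simple zeros.

At a critical point $x$, choose a coordinate with $\alpha_x=z\,dz$ at each zero of $\alpha_x$. The quadratic part of $f$ is
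$$\operatorname{Re}\sum k_iz_i^2+\|d\Sigma(z)\|^2 .$$
Group the indices into clusters according to the position of $x_i$. The second term only involves the weighted centres of mass of the clusters. So the form is the orthogonal sum of a form in the centres, necessarily nondegenerate, and of $\operatorname{Re}\sum k_iu_i^2$, where $u_i$ is the position relative to the centre. Hence its restriction to each intersection of diagonals through $x$ is nondegenerate.

Suppose that such an intersection has complex dimension $d$. On the kernel of $d\Sigma$, which has dimension at least $d-g$, the form is the real part of a complex quadratic form. So its index is at least $d-g$. Taking $d=n$ proves the first assertion, as $n-g\geq4$.

For the second, replace $f$ near its critical points by a $C^2$-close stratified Morse function. A new critical point on a stratum of codimension $c$ has tangential index at least $n-c-g$. Its normal Morse datum in $X^\circ$ is the complement of a central arrangement in $\CC^c$, relative to a general affine hyperplane section. This pair is $(c-1)$-connected by the Lefschetz theorem of Hamm and L\^e. The Morse datum is the product of the tangential and normal data (see \cite{GM} for both facts). So it is $(n-g-1)$-connected.
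\end{proof}

In particular, the fibres of $\V\to\M$ are connected and $\V$ is irreducible. By Lemma~\ref{lem:smooth}, the fibres over the points of codimension one are local complete intersections which are smooth in codimension one. So they are integral.

\begin{lemma}\label{lem:coh}
Let $C$ be very general.
\begin{itemize}
\item[i)] We have $H^1(F,\ZZ)=H^1(C^n,\ZZ)/a^*H^1(\mathcal J,\ZZ)$.
\item[ii)] Every divisor on $F$ is homologous to an integral combination of the $\Delta_{ij}$ and of the divisors $\{x_i=\mathrm{const}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi_i$ be the $i$-th factor of $\pi_1(C^n)$. By Proposition~\ref{prop:lef}, we have $\pi_1(F)=\ker(\prod\pi_i\to\Lambda)$. Two elements of $\pi_i$ can be corrected into this kernel by using two different simple indices, and this does not change their commutator. So $H_1(F)=\ker(\Lambda^n\to\Lambda)$. This gives i), and shows that $H^2(F,\ZZ)=H^2(X,\ZZ)$ is torsion free.

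We claim that $\Lambda$ acts trivially on $H^q(X)$ for $q\leq2$. By Proposition~\ref{prop:lef}, this action is the monodromy on the smooth fibres of $a$, so it is semisimple \cite{De}. Suppose that a nontrivial character $\chi$ occurs, first in degree $q\leq2$. Then $H^q(C^n,a^*\chi^{-1})\neq0$. This contradicts the K\"unneth formula, since at least three factors have no $H^0$.

Put $H:=H^1(C,\ZZ)$ and consider the spectral sequence $\bigwedge^pH\otimes H^q(X)\Rightarrow H^{p+q}(C^n)$ in the rows $q\leq2$. For this proof we renumber so that the indices $1,2,3$ are simple. Then $H^1(X)=\bigoplus_{i>1}H_i$, where $H_i$ is the copy of $H$ from the $i$-th factor. We show that the product map
$$\textstyle\bigwedge^3H\oplus\bigoplus_{i>1}\big(\bigwedge^2H\otimes H_i\big)\longrightarrow H^3(C^n)$$
is injective. Let $(\tau,(\beta_i))$ be in its kernel and put $\beta_1:=0$. Evaluating on cycles $u,v,w$ in three distinct factors $i,j,m$ gives
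$$\tau(u,v,w)+\tfrac1{k_i}\beta_i(v,w;u)+\tfrac1{k_j}\beta_j(w,u;v)+\tfrac1{k_m}\beta_m(u,v;w)=0.$$
Comparing the triples $(i,j,m)$ and $(1,j,m)$ shows that $\beta_i=0$, and then $\tau=0$. Therefore the differentials leaving $E^{0,2}$ vanish, and
$$H^2(F,\ZZ)=H^2(C^n,\ZZ)\big/\big(a^*H^1(\mathcal J)\wedge H^1(C^n)\big).$$

For $u\in H$ write $a^*u=u_1+u'$, and extend $u\mapsto u'$ to $\bigwedge^2H$. In the quotient we have $u_1=-u'$. So every class comes from $H^2(C^{n-1},\ZZ)$, and the relations are the $\zeta'$ with $\zeta\in\bigwedge^2H$ primitive. For any $\zeta\in\bigwedge^2H$, the class $\zeta'$ is an integral multiple of $\{x_1=\mathrm{const}\}$ on $F$.

Let $w\in H^2(C^{n-1},\ZZ)$ represent a divisor. By the semisimplicity of polarised Hodge structures, $w=w_0+\zeta'$ with $w_0$ a rational Hodge class and $\zeta\in\bigwedge^2H_\QQ$. The component of $w_0$ in $H_2\otimes H_3$ is a multiple of the symplectic form, because $\operatorname{End}(\mathcal J)=\ZZ$. Adding this multiple to $\zeta$, we may assume that it is zero. Then $\zeta$ is the component of $w$ in $H_2\otimes H_3$, hence is integral. So $w_0$ is an integral Hodge class on $C^{n-1}$. These classes are generated by the divisors listed in ii).
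\end{proof}

\paragraph{The Picard group.}

\begin{prop}\label{prop:pic}
Let $N:=24\prod_{q\in Q}(k_q+1)$. Every divisor on $\V$ is $\QQ$-linearly equivalent to $e\xi+\sum_{i<j}c_{ij}\Delta_{ij}$ with $e\in\QQ$ and $c_{ij}\in\frac1N\ZZ$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rel}, it suffices to show that $\lambda$, $\xi$, the $K_i$ and the $\Delta_{ij}$ generate $\Pic(\V)$. Take a line bundle on $\V$. By Lemma~\ref{lem:coh}, after subtracting diagonals, its restriction to the geometric generic fibre is $\bigotimes x_i^*L_i$. Once their degrees are fixed, the $L_i$ are unique up to replacing them by $L_i\otimes P^{k_i}$ with $P\in\Pic^0(C)$.

Since $k_n=1$, the classes $L_i\otimes L_n^{-k_i}$ are Galois invariant. By the Franchetta theorem they are powers of $K_C$. Moreover $\bigotimes x_i^*L_n^{k_i}=\Oo(\deg(L_n)\,\xi)$, because for $z\in C$ the divisor $\sum k_i\{x_i=z\}$ is cut out by the evaluation of the differential at $z$.

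We are thus reduced to a line bundle which is trivial on the generic fibre. As $\V\to\M$ is flat with integral fibres in codimension one, it comes from $\Pic(\M)=\ZZ\lambda$.
\end{proof}

\paragraph{The fundamental group.}
Let $\Mod_{g,n}$ be the pure mapping class group. The kernel of $\Mod_{g,n}\to\Mod_g$ is the pure braid group $B_n$ of $C$.

\begin{prop}\label{prop:pi1}
The group $\pi_1(\U)$ embeds in $\Mod_{g,n}$. It surjects onto $\Mod_g$, and its intersection with $B_n$ is $\pi_1(F^\circ)=\ker(a_*:B_n\to\Lambda)$.
\end{prop}

\begin{proof}
The map $\U\to\M$ is smooth and surjective with connected general fibre. So the sequence $\pi_1(F^\circ)\to\pi_1(\U)\to\Mod_g\to1$ is exact \cite[Lemma~1.5]{No}. By Proposition~\ref{prop:lef}, the group $\pi_1(F^\circ)$ is the subgroup $\pi_1(X^\circ)$ of $B_n$.
\end{proof}

\section{Differentials Vanishing at a Moving Point.}\label{sec:bundles}

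For a curve $C$, let $E_w\subset H^0(K_C)\otimes\Oo_C$ be the bundle with fibre $H^0(K_C-wx)$ at $x$. In this section we bound its smallest Harder--Narasimhan slope $\mu_{\min}$ independently of the genus.

\begin{prop}\label{prop:slope}
For every $w\geq1$ there is a number $t_w$ such that $\mu_{\min}(E_w)\geq-t_w$ on a general curve of large genus.
\end{prop}

For $w=1$ and $w=2$ the bundle is known to be semistable \cite{PR,CLV}. We begin with a lemma whose proof follows a degeneration used in \cite{FM} and in the works cited there. On $C\times C$, with coordinates $(x,y)$, we denote by $f_x$ and $f_y$ the classes of $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$, and by $\Delta$ the diagonal.

\begin{lemma}\label{lem:ample}
For every $\epsilon>0$ there is an integer $\beta$ such that $\lceil\epsilon\gamma\rceil f_y+\beta f_x-\Delta$ is ample on the square of a general curve of large genus $\gamma$.
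\end{lemma}

\begin{proof}
Put $d:=\lceil\epsilon\gamma\rceil-2$ and choose $\beta\geq3$, independent of $\gamma$, with $(\beta-1)d>2\gamma$. Choose $\gamma$ orbits $\{a_i,b_i\}$ of period two of the map $z\mapsto z^d$. Glue $a_i$ to $b_i$ in $\PP^1$, and take a smoothing of this nodal curve with smooth total space.

Blow up the diagonal in the fibre square of the smoothing. At a point (node, same node), the square is $x_1x_2=y_1y_2$ and the ideal is $(x_1-y_1,x_2-y_2)$. This shows that the normalisation of the special fibre is $\PP^1\times\PP^1$ blown up at the $2\gamma$ points $(a_i,b_i)$ and $(b_i,a_i)$. It also shows that $\Delta$ restricts to $f_x+f_y+R$, where $R$ is the sum of the exceptional curves.

The strict transform of the curve $x=y^d$ has class $G=df_y+f_x-R$. Our class restricts to $G+f_y+(\beta-2)f_x$. Its degree on $G$ is $d+1+(\beta-1)d-2\gamma>0$, and its degree on each exceptional curve is $1$. It is therefore ample by the Nakai criterion. Ampleness is an open condition.
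\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
Put $p:=\lfloor g/(2w^2)\rfloor$. Degenerate $C$ to the union of two general curves $C_1$ and $C_2$, of genera $\gamma_i\geq g/5$, meeting along a set $P$ of $p$ points. By Lemma~\ref{lem:ample}, the class $pf_y+\tau f_x-w\Delta$ is ample on $C_i\times C_i$ for some $\tau$ depending only on $w$. The direct image of an ample bundle twisted by the relative canonical bundle is nef \cite{Vi}. So the bundle on $C_i$ with fibre $H^0(K_{C_i}+P-wx)$ has $\mu_{\min}\geq-\tau$.

Let $G\subset E_w^\vee$ be the maximal destabilising subbundle on the general fibre, and let $r$ be its rank. After a base change and some blow-ups, $E_w$ extends to a subbundle of the pull back of the Hodge bundle, and $G$ extends to a subbundle of $E_w^\vee$. On $C_i$, the bundle $E_w$ is the sum of a trivial bundle and of the bundle just considered. Hence $\deg G|_{C_i}\leq\tau r$.

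The degree of $E_w^\vee$ is that of a bundle of jets. On the general fibre it is $w(2g-2)+w(w-1)(g-1)$. The degrees on $C_1$ and $C_2$ add up to $w(2g-2)+w(w-1)(g-1-p)$. So the exceptional curves, counted with multiplicity, carry the degree $w(w-1)p\leq g/2$. Since $E_w^\vee/G$ is globally generated, they contribute at most $g/2$ to $\deg G$. Thus
$$\deg G\leq2\tau r+g/2.$$

On the other hand, $G$ is canonical, so it is defined on the generic curve of genus $g$. By the Franchetta theorem, its positive degree is at least $2g-2$. This forces $r\geq g/(2\tau)$, and then $\deg G\leq3\tau r$.
\end{proof}

Further vanishing conditions of small degree are handled by the following remark.

\begin{lemma}\label{lem:kernel}
On a curve, let $A'$ be the kernel of a map from a vector bundle $A$ to a line bundle $L$. If $t\geq0$, $\mu_{\min}(A)\geq-t$ and $\deg L\leq t$, then $\mu_{\min}(A')\geq-3t$.
\end{lemma}

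\begin{proof}
We may assume that the map is not zero. If $A'/S$ is a quotient bundle of rank $r$, then $\deg(A'/S)+t\geq\deg(A/S)\geq-(r+1)t$.
\end{proof}

\section{Small Divisors.}\label{sec:small}

We fix a smooth projective compactification $W$ of $\V$. The aim of this section is to show that only the diagonals can be much smaller than $K_W$.

\begin{defn}
Let $T>0$. An effective divisor $Z$ on $\V$ is {\em $T$-small} if $K_W-T\overline Z$ is pseudo-effective.
\end{defn}

\begin{prop}\label{prop:small}
There is a number $T=T(\nu)$ such that the following holds for large $g$.
\begin{itemize}
\item[i)] Every $T$-small prime divisor of $\V$ is a component of a diagonal.
\item[ii)] The sum of the $\Delta_{ij}$ over the pairs of simple indices is not $T$-small.
\end{itemize}
\end{prop}

The proof reduces i) to the following special case.

\begin{lemma}\label{lem:xi}
For large $g$, no nonzero effective divisor on $\V$ is $\QQ$-linearly equivalent to a multiple of $\xi$.
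\end{lemma}

\begin{proof}
The multiple cannot be negative, as $\xi$ is ample on the fibres over $\M$. It cannot be zero, as the regular functions on $\V$ are constant. If it is positive, the norm to $\PP(E_Q)$ gives a nonzero section $\sigma$ of $\Sym^eE_Q^\vee$ on $\C^l$, with $e>0$. We first bound the pole of $\sigma$ along the divisor $\delta_0$ of irreducible nodal curves.

Put $L:=\sum_{q\in Q}\binom{k_q+1}2K_q$. Contraction with the $k$ jet conditions gives a map $\bigwedge^{k+1}E\to E_Q\otimes L$. It is surjective wherever the $x_q$ are distinct smooth points imposing independent conditions. So we may view $\sigma$ as a section of $\Sym^e(\bigwedge^{k+1}E^\vee\otimes L)$. This bundle extends to the fibre power of the universal curve over the smooth and the irreducible one-nodal curves. That space is normal, with an integral boundary divisor. Let $b$ be the order of the pole of $\sigma$ along it.

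Take a general curve $C'$ of genus $g-1$ with general fixed points $x_q$. The difference map contracts the diagonal of $C'\times C'$. So a complete curve $\Gamma$ disjoint from the diagonal passes through a general point. Let $d$ be the sum of its degrees over the two factors. Gluing the two moving points gives a family of nodal curves with
$$\delta_0\cdot\Gamma=-(2g-4)d\quad\text{and}\quad K_q\cdot\Gamma=d.$$
On this family, $E$ is an extension of trivial bundles. The leading term of $\sigma$ is not zero on $\Gamma$, so $(eL+b\delta_0)\cdot\Gamma\geq0$. Hence $b\leq O(e/g)$.

Now add to $\U(\mu)$ the stable differentials which have a nonzero residue at every node. This gives a smooth stack, whose boundary divisors parametrise irreducible one-nodal curves. On smooth or one-nodal curves, the jet conditions are dependent only if the gonality of the normalisation is at most $k$. This happens in dimension at most $3g+O(1)$, hence in codimension at least two. So $\sigma$ defines a section of $\Oo(e\xi+b\delta_0)$ on this stack.

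This stack contains the closure $R$ of every Teichm\"uller curve of the stratum. We have $\xi\cdot R<0$ and $\delta_0\cdot R=-4\pi^2c_{\rm area}(R)\,\xi\cdot R$, where $c_{\rm area}$ is the area Siegel--Veech constant \cite{Ch,EKZ}. If $\sigma$ does not vanish identically on $R$, we get $e\leq4\pi^2b\,c_{\rm area}(R)$. So $c_{\rm area}(R)$ is bounded below by a positive multiple of $g$.

But the square-tiled surfaces equidistribute in the stratum, so those lying in the zero locus of $\sigma$ have density zero. The averages of their Siegel--Veech constants converge to the constant of the stratum (see the appendix of Eskin to \cite{Ch}). This constant tends to $1/2$ as $g\to\infty$ by \cite{Ag}. This is a contradiction.
\end{proof}

\paragraph{Test classes.}
Let $J$ be as in Section~\ref{sec:V}, let $\Gamma\to\C^J$ be a map from a smooth complete curve, and let $t\geq-\mu_{\min}(E_J|_\Gamma)$. On $\PP(E_J|_\Gamma)$, consider the curve class of degree $1$ over $\Gamma$ and of degree $t$ for $\xi$. It is nonnegative on pseudo-effective divisors. Indeed, a nonzero section of $\Sym^eE_J^\vee$ twisted by a line bundle of degree $d$ forces $d\geq e\,\mu_{\min}(E_J|_\Gamma)$.

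We pull this class back to the finite flat cover $\V\times_{\C^J}\Gamma$ and divide by the degree. The positive multiples of the resulting class on $\V$ are called {\em test classes}. They are invariant under the permutations of the indices outside $J$. As the $K_i$ are nef, \eqref{eq:lambda} and \eqref{eq:can} give
$$K_\V\cdot B\leq24\,\lambda\cdot B+(2g-3)\,\xi\cdot B$$
for every test class $B$.

Suppose that $\Gamma$ passes through a very general point of $\C^J$. Then every component of $\V\times_{\C^J}\Gamma$ passes through a very general point of $\V$. So a $T$-small divisor $Z$ satisfies
\begin{equation}\label{eq:test}
0\leq Z\cdot B\leq\tfrac1T\big(24\,\lambda\cdot B+(2g-3)\,\xi\cdot B\big).
\end{equation}
If instead $\Gamma$ lies in a diagonal of $\C^J$ and passes through a general point of it, then $Z\cdot B\geq0$ for every prime divisor $Z$ not contained in a diagonal.

Finally, let us explain how to compute. For $i\in J$, let $s_i$ be the degree on $B$ of $\sum_{j\notin J}\Delta_{ij}$. Let $s_0$ be the degree of the sum of the diagonals with both indices outside $J$. By \eqref{eq:K} and \eqref{eq:lambda},
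\begin{align*}
s_i&=\Big((k_i+1)K_i+\xi-\sum_{j\in J\setminus i}k_j\Delta_{ij}\Big)\cdot B,\\
s_0&=\Big(12\lambda+\kappa\xi-\sum_{i<j\in J}\rho_{ij}\Delta_{ij}\Big)\cdot B-\sum_{i\in J}k_i\Big(\frac1{k_i+1}+\frac12\Big)s_i .
\end{align*}
Given numbers $c_{ij}=c_{ji}$, let $c_i^J$ be the mean of the $c_{ij}$ with $j\notin J$, and let $c_0^J$ be the mean over the pairs outside $J$. By symmetry,
\begin{equation}\label{eq:formula}
\Big(\sum_{i<j}c_{ij}\Delta_{ij}\Big)\cdot B=\sum_{i<j\in J}c_{ij}\,\Delta_{ij}\cdot B+\sum_{i\in J}c_i^Js_i+c_0^Js_0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $B_0$ be the test class given by $J=Q$, a constant map and $t=1$. It has $s_0=\kappa+O(1)\geq2g$. So ii) follows from \eqref{eq:test} as soon as $T\geq1$.

Let $Z$ be a $T$-small prime divisor which is not contained in a diagonal. By Proposition~\ref{prop:pic}, we can write $Z=e^\circ\xi+\sum c^\circ_{ij}\Delta_{ij}$ with $c_{ij}^\circ\in\frac1N\ZZ$. We will show that
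\begin{equation}\label{eq:goal}
c^\circ_{ij}\leq O(1/T)\quad\text{for all }i,j.
\end{equation}
For large $T$, this forces $c^\circ_{ij}\leq0$. Then $Z-\sum c^\circ_{ij}\Delta_{ij}$ is a nonzero effective divisor of class $e^\circ\xi$, which contradicts Lemma~\ref{lem:xi}.

Let $y$ be the mean of the $c^\circ_{ij}$ over the pairs of simple indices. Since $\rho_{ij}=1$ for these pairs, \eqref{eq:lambda} gives
$$Z=12y\lambda+e\xi+\sum c_{ij}\Delta_{ij},\qquad c_{ij}=c^\circ_{ij}-y\rho_{ij},$$
where the $c_{ij}$ have mean zero over the simple pairs. Let $c_i$ be the mean of the $c_{ij}$ over the simple indices $j\neq i$. We put
$$m:=\max|c_{ij}|\quad\text{and}\quad\epsilon:=1/T+m/g.$$
For every $J$ we have $c_i^J=c_i+O(m/g)$ and $c_0^J=O(m/g)$.

In the first three steps the curve $C$ is fixed and very general. The points of $J$ which are not said to move are fixed at very general positions. Apart from $B_0$, all the test classes of these steps have the same degree $t=O(1)$ for $\xi$.

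{\em Step 1: one point moves.} We have $Z\cdot B_0=e+O(m)$, so \eqref{eq:test} gives $e=O(\epsilon g)$. Now take $J=Q\cup\{i\}$ and let $x_i$ run through $C$. The bundle $E_J$ is obtained from $E_{k_i}$ by taking at most $k$ kernels of maps to line bundles of nonpositive degree. So Proposition~\ref{prop:slope} and Lemma~\ref{lem:kernel} allow $t=O(1)$. By \eqref{eq:formula},
$$Z\cdot B=te+(k_i+1)(2g-2)c_i+O(m).$$
Hence \eqref{eq:test} gives $c_i=O(\epsilon)$ for every $i$.

{\em Step 2: two points move together.} Take $J=Q\cup\{i,j\}$ and let $x_i=x_j$ run through $C$. We start this time from $E_{k_i+k_j}$, and again $t=O(1)$ is allowed. We have $\Delta_{ij}\cdot B=-(2g-2)$, and all the $s$ are $O(g)$. By Step 1,
$$0\leq Z\cdot B=-(2g-2)c_{ij}+O(\epsilon g).$$
Hence $c_{ij}\leq O(\epsilon)$.

{\em Step 3: a bound for $m$.} Keep $J=Q\cup\{i,j\}$. Let $B$ be the test class for which only $x_i$ runs through $C$. Let $B'$ be the one for which $(x_i,x_j)$ runs through a very general curve in a large multiple of the ample class $gf_y+\beta f_x-\Delta$ of Lemma~\ref{lem:ample}. We divide all its degrees by the degree over $x_i$. Then
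$$K_i\cdot B'=2g-2,\qquad K_j\cdot B'=O(1),\qquad\Delta_{ij}\cdot B'=3+O(1/g).$$
For a fixed point $x_q$ we have $\Delta_{iq}\cdot B'=1$ and $\Delta_{jq}\cdot B'=O(1/g)$. The conditions at $x_j$ are maps to line bundles of normalised degree at most $O(1)$. So Lemma~\ref{lem:kernel} again allows $\xi\cdot B'=t$.

We have $\Delta_{ij}\cdot B=1$, and the numbers $s$ of $B$ and $B'$ differ by $O(1)$. Thus $Z\cdot(B'-B)=2c_{ij}+O(\epsilon)$. By \eqref{eq:test}, we get $m=O(g/T+m/g)$, and so $m=O(g/T)$ for large $g$. Therefore
$$\epsilon=O(1/T),\qquad e=O(g/T),\qquad c_{ij}\leq O(1/T).$$

{\em Step 4: the curve moves.} It remains to show that $y=O(1/T)$. Take a complete curve in $\M$ through a very general point. On the corresponding surface, the relative canonical class $\omega$ is ample and $\omega^2=12\lambda$. For each $q\in Q$, choose a very general curve in a large multiple of $\omega$. Let $\Gamma\to\C^Q$ be the normalisation of a component of their fibre product passing through a very general point.

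Divide all degrees by that of $\lambda$. Then each $K_q$ has degree $12/(2g-2)$. The Hodge bundle is nef, so Lemma~\ref{lem:kernel} gives a test class $B$ with $\lambda\cdot B=1$ and $\xi\cdot B=O(1/g)$. The $s_q$ and the $\Delta_{qq'}\cdot B$ are nonnegative, so they are $O(1/g)$ by \eqref{eq:K}. As $c_0^Q=0$, we find
$$Z\cdot B=12y+O(|e|/g+m/g)=12y+O(1/T).$$
Now \eqref{eq:test} gives $y=O(1/T)$, and \eqref{eq:goal} follows.
\end{proof}

\section{Rational Maps to the Moduli Spaces of Curves.}\label{sec:maps}

In this section we prove Theorem~\ref{thm:main}. Let $\varphi:\V\dashrightarrow\M_{g'}$ be dominant. A general curve of genus $g'$ has no automorphisms, so $\varphi$ defines a curve over the function field of $\V$. Let $Z_\varphi$ be the sum of the prime divisors of $\V$ at whose generic point this curve has no smooth model. We first show that $Z_\varphi$ is small, and then study the monodromy of $\varphi$.

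\paragraph{Ages.}
Let $\sigma$ be an automorphism of order $r$ of a stable curve $Y$. If its eigenvalues on $H^0(\omega_Y^{2})$ are $\exp(2\pi ia_j/r)$ with $0\leq a_j<r$, its {\em age} is $\sum a_j/r$.

\begin{lemma}\label{lem:age}
If $Y$ is smooth of genus $g'$ and $\sigma\neq1$, then $\age(\sigma)\geq(g'-2)/48$. If $Y$ is singular, then $r$ is bounded in terms of $\age(\sigma)$ alone.
\end{lemma}

\begin{proof}
First let $(Y_0,P)$ be a smooth stable pointed curve of genus $\gamma$, with an automorphism of order $r\geq24$ fixing $P$ pointwise. Then $\gamma\geq2$. Put $d:=h^0(2K+P)=3\gamma-3+\#P$. We have $\deg(2K+P)\leq2d$, and Wiman's bound gives $r\leq4\gamma+2\leq4d$.

An eigenspace of dimension $v$ contains a section vanishing on $v-1$ free orbits. So $v\leq1+\deg(2K+P)/r\leq6d/r$. The exponents $a<r/12$ therefore account for at most $3d/4$ eigenvalues. Hence the age on $H^0(2K+P)$ is at least $d/48\geq r/192$.

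This proves the first assertion for $r\geq24$. For $2\leq r<24$, the invariants have dimension at most $2g'-1$, so the age is at least $(g'-2)/24$.

For singular $Y$, the quadratic residues give a surjection from $H^0(\omega_Y^2)$ onto the permutation representation on the nodes. Its kernel is the sum of the spaces $H^0(2K+P)$ of the normalised components. A cycle of $v$ nodes contributes $(v-1)/2$ to the age. So a bounded power of $\sigma$ fixes all the branches at all the nodes, and hence all the components. This power has bounded age. By the estimate above, it has bounded order on each component.
\end{proof}

\paragraph{The divisor of bad reduction.}
We use two theorems.
\begin{itemize}
\item The space $\overline\M_{g'}$ carries effective divisors $a\lambda-\sum b_i\delta_i$ with $0<a/\min b_i\leq C/(\log g')^2$, for an absolute constant $C$ \cite{BG}.
\item On a smooth projective variety which is not uniruled, every torsion free quotient of the cotangent bundle has a pseudo-effective determinant \cite{BDPP,CP}.
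\end{itemize}
The second theorem applies to $W$. Indeed, $\M_g$ is of general type and the fibres $F\subset C^n$ contain no rational curves.

\begin{prop}\label{prop:bad}
Let $T>0$. If $g'$ is large in terms of $T$, then $Z_\varphi$ is $T$-small.
\end{prop}

\begin{proof}
The logarithmic canonical class of the stack $\overline\M_{g'}$ is $13\lambda-\delta$. By \cite{BG}, there is a nonzero section $\theta$ of some multiple $p(13\lambda-\delta)$ vanishing to order at least $pT_0$ along $\delta$, where $T_0\to\infty$ with $g'$. Let $\mathcal G\subset\Omega_W$ be the saturated subsheaf generically spanned by $\varphi^*\Omega_{\M_{g'}}$. Then $\varphi^*\theta$ is a rational section of $(\det\mathcal G)^{p}$. Let us estimate its order along a prime divisor of $W$, with local equation $u$.

Over the strict henselisation, our curve acquires stable reduction after a minimal extension $u=s^r$. The Galois group then acts faithfully on the special fibre $Y$. The logarithmic cotangent bundle of $\overline\M_{g'}$ has fibre $H^0(\omega_Y^2)$. Its pull back maps equivariantly to
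$$\Omega(\log s)=\bigoplus_{0\leq a<r}s^a\,\Omega_W(\log u).$$
Choose a basis of eigenvectors of this pull back. The image of a vector which has the character of $s^a$ is divisible by $s^a$. So the determinant vanishes, as a logarithmic form, to order at least $\age(\sigma)$ in $u$, for a generator $\sigma$ of the Galois group.

It follows that the order of $\varphi^*\theta$, divided by $p$, is at least $\age(\sigma)-1$. If $Y$ is singular, it is at least $\age(\sigma)+T_0/r-1$. If the curve has a smooth model, the order is clearly nonnegative.

Suppose that it has none, so that $Y$ is singular or $r>1$. We claim that the order is at least $pT$. This is clear if $\age(\sigma)\geq T+1$. Otherwise, for large $g'$, Lemma~\ref{lem:age} shows that $Y$ is singular and that $r$ is bounded in terms of $T$. Then $T_0/r\geq T+1$ for large $g'$.

Thus $\det\mathcal G-T\overline Z_\varphi$ is $\QQ$-effective. Since $K_W-\det\mathcal G$ is pseudo-effective, the proposition follows.
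\end{proof}

\paragraph{The monodromy.}
The following is a special case of \cite[Theorem~1.1]{AS}. If $g\geq6$ and $g'\leq2g-2$, then a nontrivial homomorphism $\Mod_{g,n-1}\to\Mod_{g'}$ exists only for $g'=g$, and it forgets the marked points, up to conjugation by a homeomorphism.

We also use that two nontrivial normal subgroups of a subgroup of finite index in $\Mod_{g'}$ cannot commute, for $g'\geq3$. Indeed, each of them is infinite and contains two independent pseudo-Anosov elements, so that it has a finite centraliser \cite{Iv}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:small} and~\ref{prop:bad}, the divisor $Z_\varphi$ is contained in the diagonals. So $\varphi$ defines a family of smooth curves over $\U$ minus a subset of codimension two. Its monodromy is a homomorphism $\rho:\pi_1(\U)\to\Mod_{g'}$. The image has finite index because $\varphi$ is dominant.

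By Proposition~\ref{prop:small} ii), there are simple indices $i,j$ such that some component of $\Delta_{ij}$ is not in $Z_\varphi$. A meridian of this component is killed by $\rho$. By transversality, it is a meridian of the diagonal $x_i=x_j$ of $C^n$. All these meridians are conjugate in $B_n$. The centraliser of a meridian surjects onto $\Lambda$, as one sees by pushing a third simple point. So they are already conjugate under $\pi_1(F^\circ)$, and $\rho$ kills all of them.

We view $\pi_1(\U)$ inside $\Mod_{g,n}$ by Proposition~\ref{prop:pi1}. Let $P_i$ be its intersection with the kernel of the map forgetting $x_i$, and define $P_j$ in the same way. These are normal subgroups of $\pi_1(\U)$. They commute modulo the meridians of $x_i=x_j$, because filling in this diagonal turns the configuration space of the two points into a product. Hence $\rho(P_i)$ and $\rho(P_j)$ commute, and one of them, say $\rho(P_i)$, is trivial.

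Since $k_i=1$, every element of $B_n$ can be corrected into $\ker a_*$ by pushing $x_i$. So $\pi_1(\U)/P_i=\Mod_{g,n-1}$. Moreover $3g'-3\leq\dim\V\leq4g-4$, so that $g'\leq2g-2$. By \cite{AS}, we have $g'=g$, and $\rho$ is conjugate to the monodromy of the universal curve.

The two families of curves therefore have isomorphic local systems $H^1(\,\cdot\,,\ZZ)$, and these are absolutely irreducible. By the theorem of the fixed part \cite{De}, the isomorphism respects the Hodge structures. So the two Jacobians at a very general point are isomorphic. A very general Jacobian has a unique principal polarisation, and Torelli's theorem concludes the proof.
\end{proof}

\section{The Birational Classification.}

We now deduce the two classification theorems by studying the fibres over a very general curve $C$.

\paragraph{The ordered strata.}

\begin{lemma}\label{lem:pencil}
Every nonconstant rational map $f:F\dashrightarrow C$ is one of the projections $x_i$.
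\end{lemma}

\begin{proof}
As $F$ is smooth, $f$ is a morphism. The image of $\pi_1(F)$ has finite index in $\pi_1(C)$, so it is not Abelian. Hence one of the normal subgroups $[\pi_i,\pi_i]$ of the proof of Lemma~\ref{lem:coh} has a nontrivial image. The centraliser of this image in $\pi_1(C)$ is trivial.

The kernel of $\pi_1(F)\to\pi_i$ commutes with $[\pi_i,\pi_i]$, so it is killed by $f_*$. It follows that $f^*H^0(K_C)=x_i^*H^0(K_C)$. By the canonical embedding, $f$ and $x_i$ differ by an automorphism of $C$, which is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $(k'_1,\dots,k'_{n'})$ be the type of $\U'$. By Theorem~\ref{thm:main}, we have $g'=g$ and the map commutes with the projections to $\M_g$. On $F$ it is given by distinct maps $y_1,\dots,y_{n'}$ to $C$. None of them is constant, because the generic curve has no rational point. So Lemma~\ref{lem:pencil} gives $y_j=x_{s(j)}$ for an injective map $s$.

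The class of $\sum k'_jx_{s(j)}$ is constant on $F$. By Lemma~\ref{lem:coh} i), its vector of coefficients is proportional to $(k_1,\dots,k_n)$. Both vectors have sum $2g-2$. So $s$ is bijective and $k'_j=k_{s(j)}$.
\end{proof}

\paragraph{The unordered strata.}

\begin{proof}[Proof of Theorem~\ref{thm:unordered}]
Suppose that $\mu$ has $l_1\geq g-1$ simple zeros and $l$ multiple zeros. The orders of the latter add up to at most $g-1$. So at general points they impose independent conditions on the differentials. The solutions form a bundle with fibre $\PP^{l_1-g+1}$ over an open subset of
$$S_\mu:=\M_{g,l}\Big/\prod_{j\geq2}\mathfrak S_{l_j}.$$
This bundle has the dimension of the stratum, so its general point has type $\mu$. The stratum is irreducible \cite{KZ}, hence birational to $\PP^{l_1-g+1}\times S_\mu$. This shows that the conditions of the theorem are sufficient.

The general fibre $\prod_{j\geq2}\Sym^{l_j}C$ of $S_\mu\to\M_g$ is birational to a subvariety of an Abelian variety. So $S_\mu$ is not uniruled, and it is the base of the maximal rationally connected fibration of the stratum. A birational map between two strata thus induces a birational map $S_\mu\dashrightarrow S_{\mu'}$.

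Since $l\leq g-1$, the ordered principal stratum dominates $S_\mu$. By Theorem~\ref{thm:main}, we get $g=g'$, and the map commutes with the projections to $\M_g$. Comparing the dimensions of the rationally connected fibres gives $l_1=l_1'$.

The general fibres over $\M_g$ are birational, so they have the same polynomial
$$P(z):=\sum_ph^{p,0}z^p=\prod_{j\geq2}\ \sum_{p\leq l_j}\binom gpz^p .$$
This polynomial determines the pattern. Indeed, the pattern has $v=P'(0)/g$ elements. If its smallest element is $a$ and occurs $b$ times, then
$$P(z)\,(1+z)^{-gv}=1-b\binom g{a+1}z^{a+1}+\cdots.$$
This determines $a$ and $b$. We divide by the corresponding factors and continue by induction.
\end{proof}

\addcontentsline{toc}{section}{References.}
\begin{thebibliography}{BCGGM}

\bibitem[Ag]{Ag} A.~Aggarwal. Large genus asymptotics for Siegel--Veech constants. {\em Geom. Funct. Anal.} 29, 2019.

\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba. The Picard groups of the moduli spaces of curves. {\em Topology} 26, 1987.

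\bibitem[AS]{AS} J.~Aramayona and J.~Souto. Homomorphisms between mapping class groups. {\em Geom. Topol.} 16, 2012.

\bibitem[Ba]{Ba} I.~Barros. Uniruledness of strata of holomorphic differentials in small genus. {\em Adv. Math.} 333, 2018.

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller. Compactification of strata of Abelian differentials. {\em Duke Math. J.} 167, 2018.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. {\em J. Algebraic Geom.} 22, 2013.

\bibitem[BFV]{BFV} G.~Bini, C.~Fontanari and F.~Viviani. On the birational geometry of the universal Picard variety. arXiv:1006.0722.

\bibitem[BG]{BG} B.~Bakker and S.~Grushevsky. The asymptotic slopes of $\overline M_g$ and $\overline A_g$. arXiv:2612.02343.

\bibitem[CCM]{CCM} D.~Chen, M.~Costantini and M.~M\"oller. On the Kodaira dimension of moduli spaces of Abelian differentials. arXiv:2204.11943.

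\bibitem[Ch]{Ch} D.~Chen. Square-tiled surfaces and rigid curves on moduli spaces. {\em Adv. Math.} 228, 2011.

\bibitem[CLV]{CLV} I.~Coskun, E.~Larson and I.~Vogt. The normal bundle of a general canonical curve of genus at least 7 is semistable. {\em J. Eur. Math. Soc.}

\bibitem[CP]{CP} F.~Campana and M.~P\u{a}un. Foliations with positive slopes and birational stability of orbifold cotangent bundles. {\em Publ. Math. IH\'ES} 129, 2019.

\bibitem[CS]{CS} A.~Calderon and N.~Salter. Framed mapping class groups and the monodromy of strata of Abelian differentials. {\em J. Eur. Math. Soc.} 25, 2023.

\bibitem[De]{De} P.~Deligne. Th\'eorie de Hodge II. {\em Publ. Math. IH\'ES} 40, 1971.

\bibitem[EKZ]{EKZ} A.~Eskin, M.~Kontsevich and A.~Zorich. Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow. {\em Publ. Math. IH\'ES} 120, 2014.

\bibitem[Fa]{Fa} G.~Farkas. The covering genus of the moduli space of curves. arXiv:2612.11623.

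\bibitem[FM]{FM} M.~Fulger and T.~Murayama. New constructions of nef classes on self-products of curves. {\em Math. Z.} 302, 2022.

\bibitem[Ge]{Ge} Q.~Gendron. The Deligne--Mumford and the incidence variety compactifications of the strata of $\Omega\M_g$. arXiv:1503.03338.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson. {\em Stratified Morse theory}. Springer, 1988.

\bibitem[Iv]{Iv} N.~Ivanov. {\em Subgroups of Teichm\"uller modular groups}. Amer. Math. Soc., 1992.

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. {\em Invent. Math.} 153, 2003.

\bibitem[Me]{Me} N.~Mestrano. Conjecture de Franchetta forte. {\em Invent. Math.} 87, 1987.

\bibitem[No]{No} M.~Nori. Zariski's conjecture and related problems. {\em Ann. Sci. \'Ecole Norm. Sup.} 16, 1983.

\bibitem[Po]{Po} A.~Polishchuk. Moduli spaces of curves with effective $r$-spin structures. {\em Contemp. Math.} 403, 2006.

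\bibitem[PR]{PR} K.~Paranjape and S.~Ramanan. On the canonical ring of a curve. In {\em Algebraic geometry and commutative algebra II}, Kinokuniya, 1988.

\bibitem[Sh]{Sh} I.~Shimada. Generalized Zariski--van Kampen theorem and its application to Grassmannian dual varieties. {\em Internat. J. Math.} 21, 2010.

\bibitem[To]{To} P.~Tosteson. Stable homology of strata of abelian differentials. arXiv:2603.24563.

\bibitem[Vi]{Vi} E.~Viehweg. {\em Quasi-projective moduli for polarized manifolds}. Springer, 1995.

\end{thebibliography}

\end{document}
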